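\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\gap{\widetilde e^\perp}
\newcommand\hod{H_{\rm 1d}}
\newcommand\htd{H_{\rm 3d}}
\newcommand\eod{E_{\rm 1d}}
\newcommand\etd{E_{\rm 3d}}
\newcommand\etal{\eta_{\rm L}}
\newcommand\etau{\eta_{\rm U}}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{cor}{COROLLARY}

\begin{document}

\title{\bf A Short Derivation of the Lieb-Liniger Spectrum\\ from the
Three-Dimensional Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Seiringer
  and Yin which compares the low-lying eigenvalues and eigenfunctions
  of $n$ bosons in a thin three-dimensional trap with those of the
  Lieb-Liniger model. The interaction is any repulsive potential of
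  finite range, hard cores included, and the estimates are uniform in
  the one-dimensional coupling constant. The lower bound comes from
  completing a square, and uses neither Dyson's lemma, nor Temple's
  inequality, nor a cutoff. Its relative error is of order
  $(na/r)^{1/2}$, where $a$ is the scattering length and $r$ the width
  of the trap, which improves on the original result. The upper bound
  uses a trial function in which only the closest pair of particles is
  correlated.
\end{abstract}

\section{Introduction}

Bosons in a narrow tube behave at low energy like the one-dimensional
gas with contact interaction solved by Lieb and Liniger \cite{LL,L};
see \cite{Ol} for the underlying two-body physics. For the ground state
energy this was proved by Lieb, Seiringer and Yngvason \cite{LSY}.
Seiringer and Yin \cite{SY} proved it for the excited states below the
transverse gap, uniformly in the coupling constant. The aim of this
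paper is to give a simpler proof of their result.

The one-dimensional Hamiltonian in question is
\begin{equation}\label{h1}
  \hod=\sum_{i=1}^n\left(-\partial_{z_i}^2+\ell^{-2}
  V^\parallel(z_i/\ell)\right)+g\sum_{i<j}\delta(z_i-z_j)\,,
\end{equation}
on the symmetric functions in $L^2(\R^n)$. The constant $g$ is
proportional to the scattering length of the three-dimensional
interaction, not to its integral, which may be infinite. Any derivation
of (\ref{h1}) must therefore account for correlations at short
distances.

For the lower bound, this is done in \cite{SY} by a chain of
replacements, based on estimates from \cite{LSY}. Dyson's lemma
\cite{Dy} turns the interaction into a soft nearest-neighbor potential,
Temple's inequality removes the transverse variables, and the resulting
one-dimensional potential is compared with a $\delta$-function. The
longitudinal kinetic energy spent in the first step has to be
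recovered, and five auxiliary parameters are adjusted at the end. The
upper bound uses a Jastrow product, whose three-body terms are again
estimated as in \cite{LSY}. Later work treats related limits, such as
the confined dynamics in the Gross-Pitaevskii regime \cite{BT} and the
passage from short-range to contact interactions within one dimension
\cite{GHL}. We know of no other proof of the result of \cite{SY}.

Our lower bound starts from the transverse average $\phi$ of the wave
function. When particles $i$ and $j$ are close, the gradient of the
remainder should be about $\theta_{ij}\nabla f(x_i-x_j)$, where $f$ is
the zero-energy scattering solution and $\theta_{ij}$ is the trace of
$\phi$ on the hyperplane $z_i=z_j$. We complete the square around this
guess. Since it is built from the trace, the $\delta$-interaction
appears directly, with the right coefficient, and the kinetic energy of
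$\phi$ does not enter the square at all. In the upper bound we replace
the Jastrow product by a minimum, so that there are no three-body terms.

Several ingredients have been used before. Completing a square in the
potential energy with the help of $f$ is an idea of Brietzke, Fournais
and Solovej \cite{BFS,FS}; the version closest to ours is that of Nam,
Napi\'orkowski, Ricaud and Triay \cite{NNRT}. In those papers it is
followed by a Bogoliubov analysis, which is not needed here. Our use of
the measure $\Delta f$ resembles the corrector method for perforated
domains \cite{CM}. The trial function is a variant of Dyson's
nearest-neighbor function \cite{Dy}. From \cite{LSY,SY} we keep the
factorization of the transverse ground state, the splitting into average
and remainder, the radius and the norm estimate in the upper bound, and
the summation argument that leads from energies to eigenfunctions.
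No estimate from these papers is assumed.

\section{Main Results}

Write $x_i=(y_i,z_i)\in\R^2\times\R$. On the symmetric functions in
$L^2(\R^{3n})$ let
\begin{equation}
  \htd=\sum_{i=1}^n\left(-\Delta_i+r^{-2}V^\perp(y_i/r)
  +\ell^{-2}V^\parallel(z_i/\ell)\right)+\sum_{i<j}v_a(x_i-x_j)\,,
\end{equation}
with $v_a(x)=a^{-2}v(|x|/a)$. The assumptions are those of \cite{SY}.
The potentials $V^\perp$ and $V^\parallel\geq0$ are locally bounded and
tend to $+\infty$ at infinity. The function $v$ takes values in
$[0,\infty]$, vanishes beyond some $R_0$, and has scattering length
$1$. Both Hamiltonians are defined by their quadratic forms on the
$H^1$ functions of finite energy. Their eigenvalues, in increasing order
and counted with multiplicity, are $\etd^k$ and $\eod^k$, $k\geq1$.

Let $e^\perp$ be the lowest eigenvalue of $-\Delta+V^\perp$ on
$L^2(\R^2)$, let $\gap>0$ be the gap above it, and let $b$ be the
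normalized positive ground state. By standard regularity theory,
$b\in H^1\cap L^\infty\cap C^1$. Put $b_r(y)=r^{-1}b(y/r)$ and, in
(\ref{h1}),
\begin{equation}
  g=\frac{8\pi a}{r^2}\int_{\R^2}b(y)^4\,dy\,.
\end{equation}
With $P$ the projection onto $\prod_ib_r(y_i)$ in $L^2(\R^{2n})$, we
compare $\htd$ with
\[
  K=P\otimes\hod+\frac{\gap}{r^2}\,(1-P)\otimes 1\,.
\]

\begin{thm}\label{thm1}
  There are constants $C,D\geq1$, depending only on $V^\perp$ and
  $R_0$, such that the following holds with
  \[
    \etal=D\left(\frac{na}r\right)^{1/2},\qquad
    \etau=C\left(\frac{na}r\right)^{2/3}.
  \]
  {\rm (a)} As quadratic forms, $\htd-ne^\perp/r^2\geq(1-\etal)K$. In
  particular, for all $k$,
  \begin{equation}\label{low}
    \etd^k\geq\frac{ne^\perp}{r^2}
    +(1-\etal)\min\left\{\eod^k\,,\ \frac{\gap}{r^2}\right\}.
  \end{equation}
  {\rm (b)} If $\etau<1$ then, for all $k$,
  \begin{equation}\label{up}
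    \etd^k\leq\frac{ne^\perp}{r^2}+(1-\etau)^{-1}\eod^k\,.
  \end{equation}
\end{thm}

This contains \cite[Thm.~1]{SY}. Part (b) is the same statement. The
lower bound in \cite{SY} reads, for $\eod^k\leq\gap/r^2$,
\[
  \etd^k\geq\frac{ne^\perp}{r^2}+\eod^k(1-\etal')
  \left(1-\frac{r^2\eod^k}{\gap}\right),\quad
  \etal'=D\left[\Big(\frac{na}r\Big)^{1/8}
  +n^2\Big(\frac{na}r\Big)^{3/8}\right].
\]
This is trivial if $\etal'\geq1$, since $\htd\geq ne^\perp/r^2$.
Otherwise $na/r<1$, so that $\etal\leq\etal'$, and it follows from
(\ref{low}).

Trial functions vanishing on the hyperplanes $z_i=z_j$ show that
$\eod^k$ is bounded uniformly in $g$. Hence we recover
\cite[Cor.~1]{SY}.

\begin{cor}
  For fixed $n$, $k$ and $\ell$, the quotient
  $(\etd^k-ne^\perp/r^2)/\eod^k$ tends to $1$ as $r\to0$ and $a/r\to0$.
\end{cor}

We turn to the eigenfunctions. Let $\psi_j$ be orthonormal
eigenfunctions of $\hod$ with eigenvalues $\eod^j$. Given $k$, define
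$k_-<k\leq k_+$ by the requirement that $\eod^j=\eod^k$ exactly for
$k_-<j\leq k_+$. For $m=k_\pm$ let
\[
  S_m=\frac{\sum_{j=1}^m\eod^j}{\eod^{m+1}-\eod^m}\quad(m\geq1)\,,
  \qquad S_0=0\,.
\]

\begin{thm}\label{thm2}
  The constant $D$ can be chosen so that, if $\etal<1$ and
  $\gamma:=r^2\eod^k/\gap<1$, every normalized eigenfunction $\Psi_k$
  of $\htd$ with eigenvalue $\etd^k$ satisfies
  \[
    \sum_{k_-<j\leq k_+}\Big|\Big\langle\Psi_k\Big|\,\psi_j
    \prod_{i=1}^nb_r(y_i)\Big\rangle\Big|^2
    \geq1-\frac{\etal}{1-\gamma}\left(S_{k_-}+S_{k_+}\right).
  \]
\end{thm}

This contains \cite[Thm.~2]{SY}, where $\etal',\etau,\gamma<1$ is
assumed and $\etal/(1-\gamma)$ is replaced by the larger number
$[(1-\gamma)(1-\etal')(1-\etau)]^{-1}-1$.

Section~\ref{sect:up} fixes the notation and proves
Theorem~\ref{thm1}(b). Part (a) is proved in Section~\ref{sect:low},
and Theorem~\ref{thm2} in Section~\ref{sect:ef}.

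\section{Upper Bounds}\label{sect:up}

We begin with notation common to both bounds. By scaling we take $r=1$,
and we set $\eps=na$. The letter $c$ denotes constants depending only on
$V^\perp$ and $R_0$. We may assume that $\eps$ is smaller than such a
constant, since otherwise large $C$ and $D$ make the theorems trivial.
For $n=1$ the variables separate, so let $n\geq2$ and $p=n(n-1)/2$.
All the forms are real, and in this section and the next it suffices to
consider real functions. Unmarked norms are $L^2$ norms for Lebesgue
measure.

\medskip\noindent{\it Transverse variables.}
Let $B=\prod_ib(y_i)$ and $d\mu=B^2\,dx_1\cdots dx_n$, and let
$\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. Write
$W=\sum_i\ell^{-2}V^\parallel(z_i/\ell)$ and $v_{ij}=v_a(x_i-x_j)$. The
ground state representation
\begin{equation}\label{gsr}
  \int_{\R^2}\left(|\nabla(bu)|^2+(V^\perp-e^\perp)b^2u^2\right)
  =\int_{\R^2}b^2|\nabla u|^2
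\end{equation}
shows that the expectation of $\htd-ne^\perp$ in $BF$ equals
\[
  Q(F)=\int\Big(|\nabla F|^2+WF^2+\sum_{i<j}v_{ij}F^2\Big)d\mu\,.
\]
Let $\overline F=\int FB^2\,dy_1\cdots dy_n$ be the transverse average.
With $\nabla^\perp$ the gradient in all the $y_i$, the definition of
$\gap$ gives
\begin{equation}\label{poinc}
  \gap\,\|F-\overline F\|_\mu^2\leq\|\nabla^\perp F\|_\mu^2\,.
\end{equation}
The probability density of $y_1-y_2$ is
$w(y)=\int b(y+y')^2b(y')^2dy'$. We have $g=8\pi a\,w(0)$ and, since
$b^2\in H^1$,
\begin{equation}\label{w}
  0\leq w(0)-w(y)=\frac12\int\left(b(y+y')^2-b(y')^2\right)^2dy'
  \leq c|y|^2\,.
\end{equation}

\medskip\noindent{\it The scattering solution.}
Let $f$ minimize $\int_{\R^3}(2|\nabla f|^2+v_af^2)$ subject to $f\to1$
at infinity. We recall the basic facts behind the definition of the
scattering length \cite[App.~C]{LSSY}: $f$ is radial, $0\leq f\leq1$,
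$f(x)=1-a/|x|$ for $|x|\geq aR_0$, and
\begin{equation}\label{scat}
  \int_{\R^3}\left(2|\nabla f|^2+v_af^2\right)=8\pi a\,.
\end{equation}
The Euler-Lagrange equation is
\begin{equation}\label{el}
  \int_{\R^3}\left(2\nabla f\cdot\nabla U+v_afU\right)=0
  \quad\text{if } U\in H^1(\R^3),\ \int v_aU^2<\infty\,.
\end{equation}
Comparing $f$ with $\max\{f-tU,0\}$ for $0\leq U\in C_c^\infty$ and
$t\downarrow0$, we see that $\nu=2\Delta f$ is a nonnegative measure,
even if there is a hard core. It is supported in $|x|\leq aR_0$. By
Gauss's theorem $8\pi t^2f'(t)=\nu(\{|x|\leq t\})$ for almost every $t$.
Thus $\nu$ has mass $8\pi a$, and
\begin{equation}\label{fb}
  0\leq f'(t)\leq a/t^2\,,\qquad 0\leq1-f(t)\leq a/t\,.
\end{equation}
We write $f_{ij}=f(x_i-x_j)$, a function on $\R^{3n}$.

\medskip\noindent{\it Pair coordinates.}
By symmetry, sums over pairs reduce to the pair $(1,2)$. For it we use
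the coordinates
\[
  x=(y,z)=x_1-x_2\,,\quad Y=\tfrac12(y_1+y_2)\,,\quad
  \zeta=\left(\tfrac12(z_1+z_2),z_3,\dots,z_n\right).
\]
The Jacobian is $1$, and $\nabla_x=\frac12(\nabla_1-\nabla_2)$. For
symmetric $\phi\in H^1(\R^n)$ let
\[
  \theta(\zeta)=\phi|_{z=0}\,,\qquad
  \tau(\zeta)=\Big(\int_\R|\partial_z\phi|^2dz\Big)^{1/2}.
\]
The quadratic form of $\hod$ is then
\[
  q(\phi)=\|\nabla\phi\|^2+\int W\phi^2+I\,,\qquad I=pg\|\theta\|^2\,.
\]
By Schwarz's inequality, and since $\|\tau\|^2\leq\|\nabla\phi\|^2/n$,
\begin{equation}\label{trace}
  |\phi-\theta|\leq|z|^{1/2}\tau\,,\qquad
  pg\|\tau\|^2\leq c\,\eps\,q(\phi)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
Let $R=a\eps^{-2/3}=\eps^{1/3}/n$, which exceeds $aR_0$ for small
$\eps$. For $\phi$ with $q(\phi)<\infty$, we take the trial function
$BJ\phi$, where
\[
  J=\min\Big\{f(R)\,,\ \min_{i<j}f_{ij}\Big\}\,.
\]
It is symmetric, and $0\leq J\leq f_{ij}\leq 1$ for every pair. At
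almost every point, $\nabla J$ either vanishes or equals $\nabla f_{ij}$
for a single pair with $|x_i-x_j|\leq R$. We expand
$|J\nabla\phi+\phi\nabla J|^2$, bound the contribution of that pair by
the sum over all pairs, and use $w\leq w(0)$. This gives
\begin{equation}\label{u1}
  Q(J\phi)\leq q(\phi)-I+p\,w(0)\int d\zeta\int_{|x|\leq R}
  \left[(2f'^2+v_af^2)\phi^2+4f'\,|\phi\,\partial_z\phi|\right]dx\,.
\end{equation}
In the domain of integration, $|\phi|\leq M:=|\theta|+\sqrt R\,\tau$. By
(\ref{fb}), the integral of $f'$ over $y$ in this domain is at most
$2\pi a\ln(R/|z|)$, a function whose norm in $L^2(-R,R)$ is
$4\pi a\sqrt R$. Using also (\ref{scat}), we bound the $x$-integral in
(\ref{u1}) by
\[
  8\pi a\big(M^2+2M\sqrt R\,\tau\big)
  \leq8\pi a\big(|\theta|+2\sqrt R\,\tau\big)^2\,.
\]
Since $\eps R\leq\eps^{4/3}$, it follows from (\ref{trace}) that
\begin{equation}\label{u2}
  Q(J\phi)\leq q(\phi)-I+\Big(\sqrt I+c\sqrt{\eps R\,q(\phi)}\Big)^2
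  \leq\big(1+c\eps^{2/3}\big)q(\phi)\,.
\end{equation}
In particular, $BJ\phi$ has finite energy.

The probability, with respect to $B^2\,dy_1\cdots dy_n$, that
$|y_i-y_j|\leq R$ for some pair is at most
$p\,\pi R^2w(0)\leq c\eps^{2/3}$. Outside this event
$J=f(R)=1-\eps^{2/3}$. Therefore
\begin{equation}\label{u3}
  \|J\phi\|_\mu^2\geq\big(1-c\eps^{2/3}\big)\|\phi\|^2\,.
\end{equation}
As $\phi$ runs through the span of $\psi_1,\dots,\psi_k$, the functions
$BJ\phi$ thus form a $k$-dimensional space. The min-max principle,
(\ref{u2}) and (\ref{u3}) yield (\ref{up}).
\end{proof}

\section{Lower Bounds}\label{sect:low}

We now prove Theorem~\ref{thm1}(a). Let $\Psi=BF$ be symmetric and of
finite energy. We may assume that it has compact support, as such
functions are a form core. Put
\[
  \phi=\overline F\,,\qquad G=F-\phi\,,
\]
and let $\theta$, $\tau$ and $I$ be associated with $\phi$ as above.
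Then $\langle\Psi|K|\Psi\rangle=q(\phi)+\gap\|G\|_\mu^2$. Since
$\overline G=0$ for all $z_1,\dots,z_n$,
\[
  \|\nabla F\|_\mu^2=\|\nabla\phi\|^2+\|\nabla G\|_\mu^2\,,\qquad
  \int WF^2d\mu\geq\int W\phi^2\,.
\]

Let $\theta_{ij}$ be the function obtained from $\phi$ by replacing both
$z_i$ and $z_j$ with their mean, so that $\theta_{12}=\theta$. Define a
vector field on $\R^{3n}$ by
\[
  A=\sum_{i<j}\theta_{ij}\nabla f_{ij}\,.
\]
Expanding $|\nabla G-A|^2$, and using
$v_{ij}(F-\theta_{ij}f_{ij})^2\geq0$, we obtain
\begin{equation}\label{square}
  Q(F)\geq q(\phi)-I+2L-N+\|\nabla G-A\|_\mu^2\,,
\end{equation}
where
\begin{align*}
  N&=\int\Big(|A|^2+\sum_{i<j}v_{ij}\theta_{ij}^2f_{ij}^2\Big)d\mu\,,\\
  L&=\int\Big(A\cdot\nabla G+\sum_{i<j}v_{ij}\theta_{ij}f_{ij}F\Big)d\mu\,.
\end{align*}
We shall see that, up to small errors, $N\leq I\leq L$, and that the
last term in (\ref{square}) supplies the transverse gap. (The bound on
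$N$ also shows that all the terms are finite.) In each of the three
steps we use that, for all $y'\in\R^2$,
\begin{equation}\label{h}
  \int_{\R^2}\frac{b(y)^2\,dy}{|y-y'|^2+z^2}\leq
  h(z):=\left(\pi\|b\|_\infty^2+1\right)\ln(1+z^{-2})\,.
\end{equation}
This follows by splitting the integral at $|y-y'|=1$. Note that
$h\in L^1(\R)\cap L^2(\R)$.

\medskip\noindent{\it Step 1: the term $N$.}
Expand $|A|^2$ as a double sum over pairs. The diagonal terms and the
potential terms together give
\[
  p\|\theta\|^2\int_{\R^3}w(y)\left(2|\nabla f|^2+v_af^2\right)dx\leq I\,,
\]
by (\ref{w}) and (\ref{scat}). Disjoint pairs give zero. There remain
fewer than $2np$ terms in which the two pairs share one particle. For
the pairs $(1,2)$ and $(1,3)$, say, we use (\ref{fb}) and integrate over
$y_2$ and $y_3$ with (\ref{h}). This bounds the term by
\[
  a^2\int_{\R^n}|\theta_{12}|\,h(z_1-z_2)\,|\theta_{13}|\,h(z_1-z_3)
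  \leq a^2\|h\|^2\|\theta\|^2\,.
\]
Since $npa^2\|\theta\|^2\leq c\,\eps I$, we conclude that
\begin{equation}\label{N}
  N\leq(1+c\eps)I\,.
\end{equation}

\medskip\noindent{\it Step 2: the term $L$.}
Let $\beta=b(y_1)b(y_2)$, and let
$u=\int G\prod_{i\geq3}b(y_i)^2dy_i$ be the average of $G$ over the
other transverse variables. In this step, integrals and unmarked norms
involving $\beta$ refer to $dx\,dY d\zeta$. By symmetry,
\[
  L=p\int\theta\,\beta^2\left(2\nabla f\cdot\nabla_xu
  +v_af\,(\phi+u)\right).
\]
The function $\beta(\phi+u)=\int\Psi\prod_{i\geq3}b(y_i)dy_i$ is in
$H^1$, and has compact support and finite $v_a$-energy. Hence
$U=\beta^2(\phi+u)$ is admissible in (\ref{el}) for almost every
$(Y,\zeta)$. Since $\theta$ does not depend on $x$, subtracting
(\ref{el}) removes the potential and leaves $L=L_1+L_2$, with
\[
  L_1=-2p\int\theta\,\nabla f\cdot\nabla_x(\beta^2\phi)\,,\qquad
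  L_2=-4p\int\theta\,\beta u\,\nabla f\cdot\nabla_x\beta\,.
\]

The integral $L_1$ converges absolutely, because
$\theta\beta\nabla f\in L^2$. Integration over $Y$ turns $\beta^2$ into
$w(y)$. For almost every $\zeta$ the function $w\phi$ is continuous and
in $H^1(\R^3)$, so the definition of $\nu$ gives
\[
  L_1=p\int d\zeta\,\theta\int w\,\phi\,d\nu(x)\,.
\]
On the support of $\nu$ we have
$|w\phi-w(0)\theta|\leq c\,(a^2|\theta|+\sqrt a\,\tau)$, by (\ref{w})
and (\ref{trace}). As $\nu$ has mass $8\pi a$, and $a\leq\eps\leq 1$,
\begin{equation}\label{L1}
  L_1\geq I-c\,pg\left(a^2\|\theta\|^2+\sqrt a\,\|\theta\|\,\|\tau\|\right)
  \geq I-c\,\eps\,q(\phi)\,.
\end{equation}

For $L_2$, Schwarz's inequality and (\ref{fb}) give
\[
  |L_2|\leq4pa\,\bigg\|\frac{\theta\,\nabla_x\beta}{|x|}\bigg\|\,
  \bigg\|\frac{\beta u}{|x|}\bigg\|\,.
\]
Since $2|\nabla_x\beta|^2\leq|\nabla b(y_1)|^2b(y_2)^2
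+b(y_1)^2|\nabla b(y_2)|^2$, the square of the first norm is at most
$\|h\|_{L^1}\|\nabla b\|^2\|\theta\|^2$, by (\ref{h}). To the second we
apply Hardy's inequality,
$\int_{\R^3}\xi^2/|x|^2\leq4\int_{\R^3}|\nabla\xi|^2$, and get
\begin{align*}
  \bigg\|\frac{\beta u}{|x|}\bigg\|^2
  &\leq2\sum_{i=1,2}\|\nabla_i(\beta u)\|^2
  \leq2\sum_{i=1,2}\|\nabla_iu\|_\mu^2+c\|u\|_\mu^2\\
  &\leq c\sum_{i=1,2}\|\nabla_iu\|_\mu^2
  \leq\frac cn\,\|\nabla G\|_\mu^2\,.
\end{align*}
The second inequality follows from (\ref{gsr}), as $V^\perp$ is bounded
below. The third is (\ref{poinc}), as $\overline u=0$. The last uses
Jensen's inequality and the symmetry of $G$. Since $pa/n\leq\eps$, we
arrive at
\begin{equation}\label{L2}
  |L_2|\leq c\sqrt{\eps I}\,\|\nabla G\|_\mu
  \leq c\sqrt\eps\,\big(q(\phi)+Q(F)\big)\,.
\end{equation}

\medskip\noindent{\it Step 3: the remaining square.}
The $\theta_{ij}$ do not depend on the transverse variables. Hence the
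transverse part of $A$ equals $\nabla^\perp G_0$, where
\[
  G_0=\sum_{i<j}\theta_{ij}\big(f_{ij}-\overline{f_{ij}}\big)\,.
\]
Each summand has transverse average zero, so summands belonging to
disjoint pairs are orthogonal in $L^2(\mu)$. A given pair meets fewer
than $2n$ pairs, and the transverse variance of $f_{12}$ is at most the
average of $(1-f_{12})^2$. By (\ref{fb}) and (\ref{h}),
\[
  \|G_0\|_\mu^2\leq2np\,\|\theta\,(1-f_{12})\|_\mu^2
  \leq2npa^2\|h\|_{L^1}\|\theta\|^2\leq c\,\eps I\,.
\]
We apply (\ref{poinc}) to $G-G_0$ and use
$(s-t)^2\geq(1-\sqrt\eps)s^2-t^2/\sqrt\eps$. The result is
\begin{equation}\label{rem}
  \|\nabla G-A\|_\mu^2\geq\gap\|G-G_0\|_\mu^2
  \geq(1-\sqrt\eps)\,\gap\|G\|_\mu^2-c\sqrt\eps\,I\,.
\end{equation}

\medskip
Inserting (\ref{N})--(\ref{rem}) into (\ref{square}), and recalling
that $I\leq q(\phi)$, we find
\begin{equation}\label{final}
  (1+c\sqrt\eps)\,Q(F)\geq(1-c\sqrt\eps)
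  \left(q(\phi)+\gap\|G\|_\mu^2\right).
\end{equation}
This is the operator inequality in Theorem~\ref{thm1}(a). The $k$-th
min-max value of $K$ is $\min\{\eod^k,\gap\}$, and (\ref{low})
follows.\qed

\section{Estimates on Eigenfunctions}\label{sect:ef}

We keep $r=1$ and abbreviate $E_j=\eod^j$. The summation argument of
\cite[Sect.~5]{SY}, which we repeat below, involves the spectral gaps of
$K$. To compare these with the gaps of $\hod$ we use a crude inequality
of Payne-P\'olya-Weinberger type \cite{PPW}.

\begin{lem}\label{lem}
  For all $m\geq1$ one has $E_{m+1}\leq18E_m$.
\end{lem}

\begin{proof}
Let $X=n^{-1/2}\sum_jz_j$ and $T=-in^{-1/2}\sum_j\partial_{z_j}$, so
that $T^2\leq\hod$. Take $\psi_1$ real, and set $\psi=e^{isX}\psi_1$
with $s=\sqrt{8E_m}>0$. The energy of $\psi$ is $E_1+s^2\leq9E_m$.
Moreover, $s\psi=T\psi-e^{isX}T\psi_1$. For normalized $\chi$ in the
span of $\psi_1,\dots,\psi_m$ this gives
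\[
  s\,|\langle\chi|\psi\rangle|\leq\|T\chi\|+\|T\psi_1\|\leq2\sqrt{E_m}\,.
\]
The projection of $\psi$ onto that span thus has squared norm at most
$1/2$, and so the energy of $\psi$ is at least $E_{m+1}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Complete $\Psi_k$ to an orthonormal sequence of eigenfunctions $\Psi_j$
of $\htd$ with eigenvalues $\etd^j$. If $D$ is large enough, then
$\etal<1$ makes $\eps$ small, and (\ref{up}) and (\ref{final}) give
\begin{equation}\label{KE}
  \langle\Psi_j|K|\Psi_j\rangle\leq(1+c\sqrt\eps)E_j
  \leq\left(1+\frac{\etal}{17}\right)E_j\quad\text{for all } j\,.
\end{equation}
Let $\Pi_m$ be the projection onto the span of $B\psi_1,\dots,B\psi_m$,
and let
\[
  d_m=\sum_{j\leq m}\|(1-\Pi_m)\Psi_j\|^2\,,
\]
with $\Pi_0=0$ and $d_0=0$.

Take $m=k_\pm$ with $m\geq1$, and put $\Lambda=\min\{E_{m+1},\gap\}$.
The numbers $t_i=\sum_{j\leq m}|\langle\Psi_j|B\psi_i\rangle|^2$ satisfy
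$t_i\leq1$ and $\sum_{i\leq m}(1-t_i)=d_m$. Since
$K\geq K\Pi_m+\Lambda(1-\Pi_m)$,
\begin{equation}\label{sum}
  \sum_{j\leq m}\langle\Psi_j|K|\Psi_j\rangle
  \geq\sum_{i\leq m}E_it_i+\Lambda d_m
  \geq\sum_{i\leq m}E_i+(\Lambda-E_m)d_m\,.
\end{equation}
From $E_m\leq\gamma\gap$ we get $\gap-E_m\geq(1-\gamma)E_m$. Hence, by
Lemma~\ref{lem},
\[
  \Lambda-E_m\geq\frac{1-\gamma}{17}\,(E_{m+1}-E_m)\,.
\]
Together with (\ref{KE}) and (\ref{sum}), this shows that
$d_m\leq\etal S_m/(1-\gamma)$.

Finally, $\|(1-\Pi_{k_+})\Psi_k\|^2\leq d_{k_+}$ because $k\leq k_+$.
Because $k>k_-$, Bessel's inequality gives
\[
  \|\Pi_{k_-}\Psi_k\|^2\leq k_--\sum_{j\leq k_-}\|\Pi_{k_-}\Psi_j\|^2
  =d_{k_-}\,.
\]
Thus $\|(\Pi_{k_+}-\Pi_{k_-})\Psi_k\|^2\geq1-d_{k_-}-d_{k_+}$, which
proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} L. Bo{\ss}mann, S. Teufel, {\it Derivation of the 1d
Gross-Pitaevskii equation from the 3d quantum many-body dynamics of
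strongly confined bosons}, arXiv:1803.11026.

\bibitem{BFS} B. Brietzke, S. Fournais, J.P. Solovej, {\it A simple 2nd
order lower bound to the energy of dilute Bose gases}, arXiv:1901.00539.

\bibitem{CM} D. Cioranescu, F. Murat, {\it A strange term coming from
nowhere}, in: Topics in the Mathematical Modelling of Composite
Materials, Birkh\"auser (1997).

\bibitem{Dy} F.J. Dyson, {\it Ground-state energy of a hard-sphere gas},
Phys. Rev. {\bf 106}, 20--26 (1957).

\bibitem{FS} S. Fournais, J.P. Solovej, {\it The energy of dilute Bose
gases}, Ann. of Math. {\bf 192}, 893--976 (2020).

\bibitem{GHL} M. Griesemer, M. Hofacker, U. Linden, {\it From
short-range to contact interactions in the 1d Bose gas},
arXiv:1908.05705.

\bibitem{L} E.H. Lieb, {\it Exact analysis of an interacting Bose gas.
II. The excitation spectrum}, Phys. Rev. {\bf 130}, 1616--1624 (1963).

\bibitem{LL} E.H. Lieb, W. Liniger, {\it Exact analysis of an
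interacting Bose gas. I. The general solution and the ground state},
Phys. Rev. {\bf 130}, 1605--1616 (1963).

\bibitem{LSSY} E.H. Lieb, R. Seiringer, J.P. Solovej, J. Yngvason, {\it
The Mathematics of the Bose Gas and its Condensation}, Oberwolfach
Seminars {\bf 34}, Birkh\"auser (2005).

\bibitem{LSY} E.H. Lieb, R. Seiringer, J. Yngvason, {\it One-dimensional
behavior of dilute, trapped Bose gases}, Commun. Math. Phys. {\bf 244},
347--393 (2004).

\bibitem{NNRT} P.T. Nam, M. Napi\'orkowski, J. Ricaud, A. Triay, {\it
Optimal rate of condensation for trapped bosons in the Gross-Pitaevskii
regime}, arXiv:2001.04364.

\bibitem{Ol} M. Olshanii, {\it Atomic scattering in the presence of an
external confinement and a gas of impenetrable bosons}, Phys. Rev. Lett.
{\bf 81}, 938--941 (1998).

\bibitem{PPW} L.E. Payne, G. P\'olya, H.F. Weinberger, {\it On the ratio
of consecutive eigenvalues}, J. Math. and Phys. {\bf 35}, 289--298
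(1956).

\bibitem{SY} R. Seiringer, J. Yin, {\it The Lieb-Liniger model as a
limit of dilute bosons in three dimensions}, Commun. Math. Phys.
{\bf 284}, 459--479 (2008); arXiv:0709.4022. Numbering refers to the
arXiv version.

\end{thebibliography}

\end{document}
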